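# Central extensions of groups of area-preserving homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** By cutting off lifts to the annular covers of a closed surface $\Sigma$ of positive genus, we transgress the Calabi homomorphism to a class of degree two on the group of Hamiltonian homeomorphisms of $\Sigma$. In particular, every central Lie group extension of the Hamiltonian diffeomorphism group with connected finite-dimensional kernel extends to the homeomorphism group, although no nontrivial one extends with a Borel cocycle. The same construction computes the Schur multiplier of the homeomorphism group modulo the classes supported in discs.

**Contents.** 1. Introduction. 2. Hamiltonian homeomorphisms. 3. Transgression along annular covers. 4. Integration of Roger cocycles. 5. Extensions that split over discs.

## 1 Introduction

Groups of area-preserving diffeomorphisms carry cohomology classes that are defined by integrating Hamiltonians and their derivatives. It is a basic problem to decide which of them survive when diffeomorphisms are replaced by homeomorphisms. In degree one the answer is known. Fathi [Fa] extended the flux homomorphism and asked whether the Calabi homomorphism extends as well. After the proof of the simplicity conjecture [CHS], this was answered positively in [CHMSS] for the disc and in [MT] for surfaces of higher genus. This paper solves the corresponding problem in degree two.

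Let $(\Sigma,\omega)$ be a closed connected surface of positive genus with an area form. Every closed 1-form $\alpha$ defines a *Roger cocycle* [Ro]

$$\psi_\alpha(F,H)=\int_\Sigma \alpha\wedge F\,dH \tag{1}$$

on the Lie algebra $C^\infty(\Sigma)/\mathbb R$ of the group $\mathrm{Ham}(\Sigma)$ of Hamiltonian diffeomorphisms. These cocycles represent all continuous cohomology classes of degree two [JV1]. Group extensions integrating them were constructed by Ismagilov for the torus [Is], and by means of prequantization in [JV2].

The topological counterpart of $\mathrm{Ham}(\Sigma)$ is the group $K=\overline{\mathrm{Ham}}(\Sigma)$ of Hamiltonian homeomorphisms, which is the kernel of Fathi's mass flow homomorphism. Formula (1) has no meaning for $K$. We replace it by the following construction. An essential loop in $\Sigma$ determines a covering of $\Sigma$ by an annulus. We lift an element of $K$ to this annulus and cut the lift off near one of the two ends. The failure of this procedure to be multiplicative is a compactly supported homeomorphism, to which we apply a regularized Calabi homomorphism.

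**Theorem A.** *Let $\Sigma$ be a closed connected surface of positive genus with an area form, and let $Z$ be a connected finite-dimensional abelian Lie group.*

1. *Every central Lie group extension of $\mathrm{Ham}(\Sigma)$ by $Z$ is the restriction of a central extension of the abstract group $K$ by $Z$.*
2. *If the Lie group extension is nontrivial, then no such extension of $K$ is given by a cocycle that is Borel for the $C^0$-topology.*

The cut-off is modelled on the construction of central extensions of loop groups from Toeplitz operators [PS], with the Calabi homomorphism in the role of the determinant. For diffeomorphisms of the closed disc, a related transgression of the Calabi homomorphism gives the Euler class [Ts]. Our only input from Floer theory is the extension theorem for the disc [CHMSS]. The proof of part 2 shows that, conversely, part 1 implies that theorem.

The construction yields more than the extensions coming from $\mathrm{Ham}(\Sigma)$. Following Edtmair and Seyfaddini [ES], we use as coefficients the abelianization $\mathcal R$ of the group of compactly supported area-preserving homeomorphisms of the plane. It contains $\mathbb R$ as a proper subgroup. For a disc $D\subset\Sigma$, let $G_D\subset K$ be the subgroup of elements with compact support in $D$.

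**Theorem B.** *For $\Sigma$ as in Theorem A, there is an exact sequence*

$$\bigoplus_{D\subset\Sigma}H_2(G_D)\longrightarrow H_2(K)\longrightarrow H_1(\Sigma)\otimes\mathcal R\longrightarrow0 .$$

*Thus, for a divisible abelian group $A$, the central extensions of $K$ by $A$ that split over every disc are classified by $H^1(\Sigma,\mathrm{Hom}(\mathcal R,A))$.*

The analogous reduction to the disc in degree one is due to [ES]. We do not compute the local groups $H_2(G_D)$.

**Notation.** Homology has integer coefficients unless stated otherwise, and the homology and cohomology of a group are those of the abstract group. All homeomorphisms and embeddings of surfaces preserve the orientation. A *disc* is an open set diffeomorphic to $\mathbb R^2$. For an open surface $U$, we write $G_U$ for its group of compactly supported area-preserving homeomorphisms. We set $\{F,H\}\,\omega=dF\wedge dH$, and we choose the sign of Hamiltonian vector fields so that this is the Lie bracket of $\mathrm{Ham}(\Sigma)$.

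## 2 Hamiltonian homeomorphisms

This section collects the known results that we use.

### 2.1 Mass flow and fragmentation

**Theorem 2.1** (Fathi [Fa]). *Let $X$ be a compact connected surface with an area form, and let $G$ be the group of area-preserving homeomorphisms that fix $\partial X$ pointwise.*

1. *The group $G$ is locally contractible. Its inclusion in the group of all homeomorphisms fixing $\partial X$ is a weak homotopy equivalence.*
2. *The mass flow is a continuous homomorphism from the identity component of $G$ onto $H_1(X,\mathbb R)$, taken modulo a lattice if $X$ is a torus. On diffeomorphisms it is Poincaré dual to the flux.*
3. *For every open cover of $X$, the kernel of the mass flow is generated by elements supported in topological balls subordinate to the cover.*

In particular, $K$ is generated by the groups $G_D$, and each $G_D$ is generated by the groups of arbitrarily small subdiscs of $D$. By the Alexander trick, $G_D$ is also generated by its elements that are arbitrarily $C^0$-close to the identity. In Section 5 we need a controlled form of fragmentation.

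**Theorem 2.2** (Serraille [Se]). *For every finite cover of $\Sigma$ by discs there is an integer $m$ with the following property. Each $k\in K$ sufficiently $C^0$-close to the identity is a product of $m$ elements, each compactly supported in a disc of the cover. The factors can be chosen to tend to the identity as $k$ does.*

**Lemma 2.3.** *The topological group $K$ is path-connected, locally path-connected and simply connected.*

*Proof.* The mass flow has continuous local sections through diffeomorphisms, so it is a locally trivial bundle with fiber $K$. By Hamstrom [Ha], the identity component of the homeomorphism group of $\Sigma$ is weakly contractible in genus at least two, and weakly equivalent to the group of translations for the torus. By Theorem 2.1, the mass flow is therefore a weak equivalence with locally contractible total space. ∎

Every $g\in K$ has a unique lift to the universal cover that commutes with the deck transformations and, if $\Sigma$ is a flat torus, has mean displacement zero. Indeed, the lifts with these properties form a group, and this group contains no nontrivial deck transformation. For $g\in G_D$ it contains the lift that acts by a copy of $g$ on each component of the preimage of $D$. We call it the *canonical lift*. It depends multiplicatively on $g$. For a Hamiltonian diffeomorphism it is obtained by lifting the Hamiltonian flow.

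### 2.2 The Calabi homomorphism

Let $\mathcal R=G_{\mathbb R^2}/[G_{\mathbb R^2},G_{\mathbb R^2}]$. By Moser's argument, two smooth area-preserving embeddings of a disc into another disc agree on any given compact set, up to a compactly supported area-preserving diffeomorphism of the target. Hence every disc $D$ with an area form has a canonical homomorphism

$$G_D\to\mathcal R,\qquad g\mapsto[g].$$

These homomorphisms are compatible with inclusions of discs, and they are surjective by fragmentation.

A diffeomorphism $g\in G_{\mathbb R^2}$ is generated by a compactly supported Hamiltonian $H_t$, and its Calabi invariant is

$$\mathrm{Cal}(g)=\int_0^1\!\!\int H_t\,\omega\,dt.$$

The kernel of $\mathrm{Cal}$ is perfect [Ba]. So there is a homomorphism $\iota:\mathbb R\to\mathcal R$ with $[g]=\iota(\mathrm{Cal}(g))$ for all diffeomorphisms $g$.

**Theorem 2.4** (Cristofaro-Gardiner, Humilière, Mak, Seyfaddini, Smith [CHMSS]). *For a round disc $D$ of finite radius, $\mathrm{Cal}$ extends to a homomorphism $G_D\to\mathbb R$.*

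Since a product of commutators in $G_{\mathbb R^2}$ involves only one such disc, **$\iota$ is injective**. As $\mathbb R$ is divisible, $\iota$ has a left inverse.

### 2.3 Central extensions

A central extension of a group $G$ by $A$ has a class in $H^2(G,A)$, and hence defines a homomorphism $H_2(G)\to A$. If $A$ is divisible, then $H^2(G,A)=\mathrm{Hom}(H_2(G),A)$.

Commuting elements $f,g\in G$ define a class $f\wedge g\in H_2(G)$, represented by a torus and additive in $g$. We orient it so that an extension takes on it the value $\hat f^{-1}\hat g\hat f\hat g^{-1}$, where hats denote arbitrary lifts.

For Lie groups we use two results of Neeb [Ne]. Let $G$ be a connected Fréchet–Lie group, and let $Z$ be as in Theorem A.

- A normalized cocycle $c:G\times G\to Z$ that is smooth near $(1,1)$ defines a Lie group extension. Its Lie algebra cocycle is the antisymmetrized mixed second derivative of $c$.
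- If $G$ is simply connected, then a central Lie group extension by $Z$ is determined up to equivalence by its Lie algebra class.

Both apply to $\mathrm{Ham}(\Sigma)$, which is simply connected in positive genus. By [JV1], the map $\alpha\mapsto\psi_\alpha$ identifies $H^1(\Sigma,\mathbb R)$ with the second continuous cohomology of its Lie algebra.

## 3 Transgression along annular covers

### 3.1 The annular cover

Let $\gamma$ be a non-contractible loop in $\Sigma$. Let $p:S\to\Sigma$ be the covering whose fundamental group is generated by $\gamma$. Then $S$ is an open annulus. A lifted Riemannian metric has positive injectivity radius, so both ends have infinite area. By [GS] we may identify

$$(S,p^*\omega)=(\mathbb R\times\mathbb R/\mathbb Z,\ dy\wedge d\theta),$$

with the $\theta$-circles projecting to loops homotopic to $\gamma$. We write $\omega$ also for $p^*\omega$. The canonical lift of $g\in K$ descends to an area-preserving homeomorphism $\tilde g$ of $S$.

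Fix a smooth function $\chi=\chi(y)$ equal to $0$ for $y\ll0$ and to $1$ for $y\gg0$. Since $d\chi$ has compact support, summation over the fibers of $p$ gives a closed 1-form

$$\alpha_\gamma=p_!(d\chi)\in\Omega^1(\Sigma).$$

For every closed 1-form $\beta$ we have $\int_\Sigma\alpha_\gamma\wedge\beta=\int_Sd\chi\wedge p^*\beta=\int_\gamma\beta$. Thus $\alpha_\gamma$ is Poincaré dual to $\gamma$.

### 3.2 The regularized Calabi homomorphism

A compactly supported area-preserving vector field on $S$ has a unique Hamiltonian $H$ that vanishes for $y\gg0$. It equals a constant $v$ for $y\ll0$. We put

$$\kappa'(H)=\int_S\big(H-v\,1_{\{y<0\}}\big)\,\omega .$$

**Lemma 3.1.** *There is a homomorphism $\kappa:G_S\to\mathcal R$ with the following properties.*

1. *If $g$ is compactly supported in a disc, then $\kappa(g)=[g]$.*
2. *It maps diffeomorphisms into $\iota(\mathbb R)$. If $n_t$ is a smooth path of diffeomorphisms in $G_S$, supported in a fixed compact set and with Hamiltonian $H_t$, then $\frac{d}{dt}\,\iota^{-1}\kappa(n_t)=\kappa'(H_t)$.*

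*Proof.* For $a\in\mathbb R$, identify $\{y>-a\}$ with the punctured plane by the area-preserving map with polar coordinates $\pi r^2=y+a$ and $\phi=2\pi\theta$. For $n\in G_S$ and $a$ large, this turns $n$ into an element of $G_{\mathbb R^2}$. Let $k_a(n)\in\mathcal R$ be its class. We claim that

$$k_a(n)=\kappa(n)+\iota(b_1a+b_2a^2)\qquad(a\gg0) \tag{2}$$

for some $\kappa(n)\in\mathcal R$ and $b_1,b_2\in\mathbb R$. Since $\iota$ is injective, such an expression is unique. Hence the elements satisfying (2) form a subgroup, on which $\kappa$ is a homomorphism.

If $n$ is supported in a disc, then $k_a(n)=[n]$ for all large $a$. Next let $n$ be the shear generated by a function $h(y)$ that vanishes for $y\gg0$ and is affine with integer slope for $y\ll0$. Then $k_a(n)=\iota\big(\int_{-a}^\infty h\,dy\big)$, and the integral is a polynomial of degree at most two in $a$.

These shears realize every power of the Dehn twist and every value of the mass flow. By Theorem 2.1, applied to compact subannuli, the two kinds of elements generate $G_S$. This proves (2) and property 1.

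For a diffeomorphism $n$ we have $k_a(n)\in\iota(\mathbb R)$, so $\kappa(n)\in\iota(\mathbb R)$. For a path as in property 2, the definition of $\mathrm{Cal}$ gives

$$\frac{d}{dt}\,\iota^{-1}k_a(n_t)=\int_{y>-a}H_t\,\omega=\kappa'(H_t)+v_t\,a .$$

Integrating in $t$ and comparing constant terms proves property 2. ∎

### 3.3 The central extension

Let $E$ be the group of pairs $(g,\Phi)$, where $g\in K$ and $\Phi$ is an area-preserving homeomorphism of $S$ with

$$\Phi=\mathrm{id}\ \text{ for } y\ll0,\qquad \Phi=\tilde g\ \text{ for } y\gg0 .$$

The kernel of the projection $E\to K$ is $G_S$.

Let $D\subset\Sigma$ be a disc and $x_0\in D$. The components of $p^{-1}(D)$ are indexed by $p^{-1}(x_0)$. For $g\in G_D$ and $P\subset p^{-1}(x_0)$, let $g^P$ act by a copy of $g$ on the components indexed by $P$, and trivially elsewhere. The supports of the copies lie in a locally finite family of connected compact sets. Therefore, if

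$$P=p^{-1}(x_0)\cap\{y>b\} \tag{3}$$

for some $b$, then $g\mapsto(g,g^P)$ is a homomorphism $G_D\to E$. Since the groups $G_D$ generate $K$, we obtain an exact sequence

$$1\to G_S\to E\to K\to1. \tag{4}$$

**Proposition 3.2.** *The homomorphism $\kappa$ is invariant under conjugation by $E$. The push-out of (4) along $\kappa$ is therefore a central extension of $K$ by $\mathcal R$. It splits over each $G_D$.*

*Proof.* The group $E$ is generated by $G_S$ and the elements $(g,g^P)$. Given $n\in G_S$, let $P'\subset P$ be the finite set of copies of $g$ whose support meets the support of $n$. Conjugating $n$ by $g^P$ has the same effect as conjugating it by $g^{P'}\in G_S$, so it does not change $\kappa(n)$. The splittings were given above. ∎

We denote the class of this extension by $e_\gamma\in H^2(K,\mathcal R)$.

To evaluate it, let $\delta$ be a smooth oriented simple closed curve in $\Sigma$, and choose action-angle coordinates on an annular neighborhood of $\delta$. Take a Hamiltonian that depends only on the action variable, has compact support in the annulus, and rotates a smaller annulus around $\delta$ once in unit time. Its time-one map $f_\delta\in\mathrm{Ham}(\Sigma)$ is the identity on the smaller annulus. Let $D_\delta$ be a small round disc in the smaller annulus, centered at a point $x_0\in\delta$. Then $f_\delta$ commutes with $G_{D_\delta}$.

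**Proposition 3.3.** *For $g\in G_{D_\delta}$ we have $e_\gamma(f_\delta\wedge g)=\big(\int_\delta\alpha_\gamma\big)\,[g]$.*

*Proof.* Write $f=f_\delta$ and choose $(f,\Phi)\in E$. The map $\tilde f$ permutes the components of $p^{-1}(D_\delta)$ according to the monodromy along $\delta$, and it covers the identity on each of them. Take $b$ in (3) so large that $\Phi^{-1}=\tilde f^{-1}$ on the support of $g^P$. Then $\Phi^{-1}g^P\Phi=g^Q$ with $Q=\tilde f^{-1}(P)$. The sets $P$ and $Q$ differ in finitely many points, so Lemma 3.1 gives

$$e_\gamma(f\wedge g)=\kappa\big(g^Q(g^P)^{-1}\big)=\Big(\sum_{x\in p^{-1}(x_0)}\big(1_P(\tilde fx)-1_P(x)\big)\Big)[g].$$

On the fiber, $1_P-\chi$ has finite support. So we may replace $1_P$ by $\chi$ in the sum. It then becomes the integral of $d\chi$ over all lifts of $\delta$, which is $\int_\delta\alpha_\gamma$. ∎

Now choose simple closed curves $\delta_1,\dots,\delta_r$ forming a basis of $H_1(\Sigma)$. By Poincaré duality there are loops $\gamma_1,\dots,\gamma_r$ such that the classes $[\alpha_{\gamma_i}]$ form the dual basis. We put

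$$e=\sum_i[\delta_i]\otimes e_{\gamma_i}\in H^2\big(K,H_1(\Sigma)\otimes\mathcal R\big).$$

By Propositions 3.2 and 3.3, this class vanishes on every $G_D$ and satisfies

$$e(f_\delta\wedge g)=[\delta]\otimes[g]\qquad(g\in G_{D_\delta}). \tag{5}$$

## 4 Integration of Roger cocycles

### 4.1 Comparison with the smooth extensions

**Proposition 4.1.** *The restriction of $e_\gamma$ to $\mathrm{Ham}(\Sigma)$ is the push-out along $\iota$ of a central Lie group extension by $\mathbb R$ with Lie algebra cocycle $\psi_{\alpha_\gamma}$.*

*Proof.* For each $g\in\mathrm{Ham}(\Sigma)$ choose a generating Hamiltonian $H^g_t$ of mean zero. For $g$ near the identity, take the Hamiltonian of the straight path from the identity to $g$ in a chart. It depends smoothly on $g$.

Let $\sigma(g)$ be the time-one map of $\chi\cdot(H_t^g\circ p)$. The flow exists, because outside a compact set its vector field is either zero or lifted from $\Sigma$. We have $(g,\sigma(g))\in E$. The elements

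$$n(g,h)=\sigma(g)\sigma(h)\sigma(gh)^{-1}\in G_S$$

are diffeomorphisms. By Lemma 3.1, the restriction of $e_\gamma$ is represented by $\iota\circ c$ for the real cocycle $c=\iota^{-1}\circ\kappa\circ n$.

For $g,h$ near the identity, $n(g,h)$ has support in a fixed compact set and depends smoothly on $(g,h)$. By Lemma 3.1, $c$ is smooth near $(1,1)$, so it defines a Lie group extension.

We identify the Lie algebra with the functions of mean zero, and suppress pull-back by $p$. The derivative of $\sigma$ at the identity is $F\mapsto\chi F$. Since $n(g,1)=n(1,h)=\mathrm{id}$, the mixed second derivative of $n$ at $(1,1)$ is a vector field. Its antisymmetrization measures the failure of $F\mapsto\chi F$ to preserve brackets, so it has the compactly supported Hamiltonian $\{\chi F,\chi H\}-\chi\{F,H\}$. By Stokes' theorem, the Lie algebra cocycle of $c$ is

$$
\begin{aligned}
\kappa'\big(\{\chi F,\chi H\}-\chi\{F,H\}\big)
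&=\int_S\big(d(\chi F)\wedge d(\chi H)-\chi\,dF\wedge dH\big)\\
&=\int_Sd\chi\wedge F\,dH=\psi_{\alpha_\gamma}(F,H). \qquad∎
\end{aligned}
$$

*Proof of Theorem A.* Consider a central Lie group extension of $\mathrm{Ham}(\Sigma)$ by $Z$. By [JV1], its Lie algebra class is represented by $\sum_i\psi_{\alpha_{\gamma_i}}z_i$, with $z_i$ in the Lie algebra of $Z$. Choose a homomorphism $\lambda:\mathcal R\to\mathbb R$ with $\lambda\circ\iota=\mathrm{id}$, and push $e$ forward along

$$\sum_i[\delta_i]\otimes x_i\longmapsto\exp_Z\Big(\sum_i\lambda(x_i)z_i\Big).$$

This gives a central extension of $K$ by $Z$. By Proposition 4.1, its restriction to $\mathrm{Ham}(\Sigma)$ is a Lie group extension with the prescribed Lie algebra class. It is therefore equivalent to the given one. This proves part 1.

If the given extension is nontrivial, then $z_i\neq0$ for some $i$. Suppose that it is the restriction of an extension of $K$ with a Borel cocycle. Let $G'\subset G_{D_{\delta_i}}$ be the subgroup of elements supported in a fixed closed round subdisc. This is a Polish group. The value of the extension on $f_{\delta_i}\wedge g$ is a Borel homomorphism $\varphi:G'\to Z$, so $\varphi$ is continuous by Banach's theorem.

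For a diffeomorphism $g$, the value $\varphi(g)$ depends only on the extension of $\mathrm{Ham}(\Sigma)$. By (5) it equals $\exp_Z(\mathrm{Cal}(g)z_i)$. But every disc, however small, supports diffeomorphisms with any prescribed Calabi invariant. This contradicts the continuity of $\varphi$ and proves part 2. ∎

### 4.2 Topological invariance

Let $u\in H^2(\mathrm{Ham}(\Sigma),H_1(\Sigma,\mathbb R))$ be the class of the Lie group extension whose pairing with each $[\alpha]$ integrates $\psi_\alpha$. The next statement is the analogue in degree two of the theorem of Gambaudo and Ghys [GG] on the Calabi invariant.

**Corollary 4.2.** *Let $\Lambda$ be a group, and let $\rho,\rho':\Lambda\to\mathrm{Ham}(\Sigma)$ be homomorphisms with $\rho'=\phi\rho\phi^{-1}$ for an area-preserving homeomorphism $\phi$ of $\Sigma$. Then $\rho'^*u=\phi_*(\rho^*u)$.*

*Proof.* Every mapping class and every value of the mass flow is realized by an area-preserving diffeomorphism. By Theorem 2.1, we can thus write $\phi=k\phi_0$ with $k\in K$ and $\phi_0$ a diffeomorphism. For conjugation by $\phi_0$, the claim follows from the naturality of (1) and the uniqueness of the integrating extension. For conjugation by $k$, it holds because $u$ extends to $K$ and inner automorphisms act trivially on group cohomology. ∎

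## 5 Extensions that split over discs

### 5.1 Gluing local splittings

To prove Theorem B, we show that compatible splittings over small discs can be glued, after one correction that uses Theorem 2.4. Fix a Riemannian metric on $\Sigma$. In this subsection the group $A$ is written multiplicatively.

**Proposition 5.1.** *Let $\widehat K\to K$ be a central extension by a divisible group $A$, in which lifts of elements supported in disjoint discs commute. Let $\varepsilon>0$. Suppose that splittings $s_D:G_D\to\widehat K$, compatible with inclusions, are given for all discs of diameter less than $\varepsilon$. Then there are a homomorphism $\lambda:\mathcal R\to A$ and a splitting $K\to\widehat K$ whose restriction to each of these groups $G_D$ is $g\mapsto s_D(g)\lambda([g])$.*

*Proof.* Take the handle decomposition associated with a fine triangulation of $\Sigma$. For $i=0,1,2$, let $B_i'\Subset B_i''\Subset B_i$ be three slight open thickenings of the union of the $i$-handles. We arrange the following.

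- The components of each $B_i$ and of each $B_i\cap B_j$ are discs.
- Each component of a $B_i$, together with all components of the $B_j$ that meet it, lies in a disc of diameter less than $\varepsilon$.
- The set $W=B_0\cup B_1$ is a regular neighborhood of the 1-skeleton. The set $W\cap B_2$ consists of one annular collar for each boundary circle of $W$.
- Each collar is a cyclic chain of overlapping rectangles, which are alternately components of $B_0\cap B_2$ and of $B_1\cap B_2$.

Multiplying over components, the given splittings define homomorphisms $s:G_{B_i}\to\widehat K$. They agree on $G_{B_i\cap B_j}$.

*Step 1: sorting words.* Call an element of one of the groups $G_{B_i'}$ a *letter*. The *lift* of a word is the product of the values of $s$ on its letters. We consider words of length at most a fixed number $\ell$, whose letters are sufficiently $C^0$-close to the identity, depending on $\ell$. We call such words *small*.

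Let $u\in G_{B_i}$ be close to the identity, and let $v\in G_{B_j''}$. Then

$$s(u)s(v)s(u)^{-1}=s(uvu^{-1}). \tag{6}$$

To see this, assume that $v$ is supported in one component $D$ of $B_j$. The factors of $u$ in components disjoint from $D$ have lifts commuting with $s(v)$. The remaining factors lie with $v$ in one disc on which a splitting is given.

By repeated use of (6), a small word can be sorted into the form $w_0w_1w_2$ without changing its lift. Here $w_i\in G_{B_i''}$ is close to the identity.

We also note that, for arbitrary $u_i,v_i\in G_{B_i}$,

$$u_0u_1=v_0v_1\quad\Longrightarrow\quad s(u_0)s(u_1)=s(v_0)s(v_1), \tag{7}$$

because $v_0^{-1}u_0=v_1u_1^{-1}$ lies in $G_{B_0\cap B_1}$.

*Step 2: the correction.* Choose a smooth function $h$ with compact support in $B_0'\cup B_1'$ that equals $1$ near $\Sigma\setminus B_2'$. Its Hamiltonian flow $\rho_t$ is also generated by $h-1$, so it lies in $G_{B_2'}$.

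Write $h=h_0+h_1$ with $h_i$ compactly supported in $B_i'$. Let $u_0(t)$ be the flow of $-h_0$, and define $u_1(t)$ by

$$u_0(t)u_1(t)\rho_t=1.$$

The path $u_1(t)$ has Hamiltonian $-h_1\circ u_0(t)$, so it lies in $G_{B_1'}$ for small $t$. Adding up the Calabi invariants of the three factors, over the components of $B_0$, $B_1$ and $B_2$ respectively, gives

$$-t\int h_0\,\omega-t\int h_1\,\omega+t\int(h-1)\,\omega=-t\,\mathrm{area}(\Sigma). \tag{8}$$

Put $z(t)=s(u_0(t))\,s(u_1(t))\,s(\rho_t)\in A$. By sorting and (7), the map $t\mapsto s(u_0(t))s(u_1(t))$ is multiplicative for small $t$. Hence $z$ agrees near $0$ with a homomorphism $\mathbb R\to A$.

Since $\iota$ is injective and $A$ is divisible, there is a homomorphism $\lambda:\mathcal R\to A$ with $\lambda(\iota(t\,\mathrm{area}(\Sigma)))=z(t)$ for small $t$. Replace each $s_D(g)$ by $s_D(g)\lambda([g])$. By (8), we now have $z(t)=1$ for small $t$.

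*Step 3: a small word with product $1$ has lift $1$.* Sort the word into the form $w_0w_1w_2=1$. Then $w_2$ is close to the identity and supported in a fixed compact subset of the collars $W\cap B_2$. It has a mass flow in each collar.

Its mass flow in $H_1(W,\mathbb R)$ vanishes, because $w_2^{-1}=w_0w_1$ is a product of elements supported in discs of $W$. The only linear relation among the oriented boundary circles of the connected surface $W$ is that their sum is zero. Hence the mass flow of $w_2$ is the same multiple of the boundary circle in every collar. For $\rho_t$ this multiple is $\pm t$, with the same sign in every collar. So there is a small $t$ for which $w=w_2\rho_t^{-1}$ has zero mass flow in each collar.

Consider a rectangle of $B_1\cap B_2$. Inside it choose a narrower closed rectangle $R$ that crosses the support region of the collar and contains, with a margin, the part of that region outside $B_0$. Since $w$ is close to the identity, the Schoenflies theorem extends $w|_R$ to a homeomorphism of a slightly wider rectangle that is the identity on the boundary.

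The complement of $R$ in the wider rectangle has two components. Each has the same area as its image, because the signed area between a crossing arc and its image under $w$ is the mass flow, which is zero. By the Oxtoby–Ulam theorem [OU], the extension can be corrected in these two components so that it preserves area.

Let $a_1\in G_{B_1\cap B_2}$ be the product of these extensions. For small $t$, the maps $a_1\rho_t$ and $w_2$ agree near the complement of $B_0$. Therefore

$$w_2=a_1\rho_ta_0\qquad\text{with }a_0\in G_{B_0\cap B_2}.$$

The lift of our word is central, so it is unchanged by a cyclic permutation of its factors. It thus equals

$$s(a_0w_0)\,s(w_1a_1)\,s(\rho_t).$$

By (7), this is $z(t)=1$.

*Step 4: conclusion.* Apply Theorem 2.2 to the cover by the components of the $B_i'$, and take $\ell=3m$. For $k\in K$ near the identity, define $s(k)$ as the lift of a small word of length $m$ with product $k$. By Step 3, this is well defined, and $s(kk')=s(k)s(k')$ near the identity.

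By Lemma 2.3 and the monodromy principle, $s$ agrees near the identity with a homomorphism $K\to\widehat K$. This homomorphism is a splitting, since $K$ is connected. It agrees with $s_D$ on elements close to the identity that are supported in a subdisc of $D$ lying in some $B_i'$. Such elements generate $G_D$. ∎

Applied to a trivial extension, this recovers the following result of [ES].

**Corollary 5.2.** *For every disc $D$ of finite area, the map $G_D/[G_D,G_D]\to\mathcal R$ is an isomorphism.*

*Proof.* Surjectivity was noted in Section 2.2. For injectivity we may take $D$ to be a round disc in the plane. It suffices to extend each homomorphism $\lambda_0:G_D\to\mathbb Q/\mathbb Z$ to $G_{D'}$, for every larger round disc $D'$.

Embed $D'$ in a large torus. On each sufficiently small disc of the torus, pull back $\lambda_0$ along an area-preserving embedding into $D$. The result does not depend on the embedding, so we obtain compatible splittings of the trivial extension. By Proposition 5.1, the sum of $\lambda_0$ and a homomorphism factoring through $\mathcal R$ extends to $G_{D'}$. Hence so does $\lambda_0$. ∎

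### 5.2 The Schur multiplier

*Proof of Theorem B.* Let $L\subset H_2(K)$ be the subgroup generated by the images of the groups $H_2(G_D)$. The class $e$ induces a homomorphism

$$\bar e:H_2(K)/L\to H_1(\Sigma)\otimes\mathcal R .$$

By Corollary 5.2, the rule $[\delta_i]\otimes[g]\mapsto f_{\delta_i}\wedge g$, for $g\in G_{D_{\delta_i}}$, defines a homomorphism $j$ in the opposite direction. By (5) we have $\bar e\circ j=\mathrm{id}$. It remains to show that $j$ is onto.

Take a homomorphism from $H_2(K)$ to $A=\mathbb Q/\mathbb Z$ that vanishes on $L$ and on all the classes $f_{\delta_i}\wedge g$. We must show that the corresponding central extension $\widehat K$ splits.

It splits over each $G_D$. Two disjoint closed discs lie in a common disc, so lifts of elements supported in disjoint discs commute. By Corollary 5.2, the set $\mathcal P(D)$ of splittings over $G_D$ is a torsor over $\mathrm{Hom}(\mathcal R,A)$, and restriction to a subdisc is an isomorphism of torsors. These sets are therefore the local sections of a flat principal bundle $\mathcal P$ over $\Sigma$, with abelian structure group.

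Conjugation along a Hamiltonian flow $f_t$ is parallel transport in $\mathcal P$. Indeed, let $D$ be a disc with smooth boundary whose closure lies in a disc $D^+$. For small $t$, cutting off the Hamiltonian gives $f_t=k_1k_2$, where $k_1\in G_{D^+}$ and $k_2$ is generated by a Hamiltonian vanishing near $\overline D$. By smooth fragmentation [Ba], $k_2$ is a product of elements supported in discs disjoint from $D$. So its lifts commute with the lifts of $G_D$. For $s\in\mathcal P(D^+)$, conjugation by $f_t$ therefore carries the restriction of $s$ to $D$ into its restriction to $f_t(D)$.

Consequently, the holonomy of $\mathcal P$ along $\delta_i$ is conjugation by a lift of $f_{\delta_i}$ on $\mathcal P(D_{\delta_i})$. This is trivial, because the extension vanishes on the classes $f_{\delta_i}\wedge g$. As the $\delta_i$ generate $H_1(\Sigma)$, the bundle $\mathcal P$ has a global flat section. Such a section is a compatible system of splittings, so $\widehat K$ splits by Proposition 5.1.

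This proves exactness. The last assertion of the theorem follows by applying $\mathrm{Hom}(-,A)$ for a divisible group $A$. ∎

### 5.3 Examples

**Example 5.3.** Let $\Sigma=\mathbb R^2/\mathbb Z^2$, and let $F_m(x)=e^{2\pi i\langle m,x\rangle}$ for $m\in\mathbb Z^2$. For $\alpha=a_1dx_1+a_2dx_2$, formula (1) gives

$$\psi_\alpha(F_m,F_n)=2\pi i\,(a_1n_2-a_2n_1)\,\delta_{m+n,0}.$$

These are the two familiar central charges of the Poisson algebra of the torus. By Theorem A, both come from central extensions of the group of area-preserving homeomorphisms that are isotopic to the identity and have zero mean rotation vector.

The next example shows that the extension in Theorem A is not unique.

**Example 5.4.** By [CHS], the finite energy homeomorphisms form a proper normal subgroup of $G_D$ that contains the diffeomorphisms and the commutator subgroup. Hence $\iota(\mathbb R)\ne\mathcal R$ by Corollary 5.2. Choose a nonzero homomorphism $\lambda:\mathcal R\to\mathbb R/\mathbb Z$ that vanishes on $\iota(\mathbb R)$, and a loop $\gamma$ with primitive homology class. The circle extension $\lambda_*e_\gamma$ of $K$ is nontrivial by Proposition 3.3. It splits over every disc by Proposition 3.2, and over $\mathrm{Ham}(\Sigma)$ by Proposition 4.1.
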